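\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cadd}{C_{\rm add}}
\newcommand{\Gate}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sh}{Sh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Additive cost in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em additive cost} of a Cayley graph is the least density of edges that an invariant random subgraph must keep in order to preserve all distances up to a bounded error. We prove that for a non-elementary hyperbolic group, the additive cost is bounded away from one uniformly over all finite generating sets. This answers a question of Benjamini. The bound holds for every finitely generated group that acts freely on a hyperbolic graph of bounded degree and is not virtually cyclic. It depends only on the degree and the hyperbolicity constant, and it persists when the error is allowed to be sublinear. The proof forces short paths to follow a fixed segment in the graph, then counts the edges that cross a critical point of that segment, in the sense of combinatorics on words.
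\end{abstract}

\maketitle

\section{Introduction}

This paper is about how many edges can be removed from a Cayley graph without changing its metric by more than an additive constant. Edges are removed at random, according to a translation-invariant law, and we keep score by the expected degree of a vertex.

Let $G$ be an infinite group with a finite symmetric generating set $S\not\ni 1$. An {\em invariant spanner} is a random spanning subgraph $H$ of the Cayley graph, with $G$-invariant law, such that $d_H\le d_S+L$ almost surely for some constant $L$. Following Benjamini \cite{benjamini}, put
$$\Cadd(G,S):=\inf_H \ \tfrac12\,\Ex\deg_H(1), \qquad\qquad C_*(G):=\inf_S\ \Cadd(G,S).$$
Connectivity alone forces $\Cadd\ge 1$. Equality means that all long trips can be routed through a network whose junctions are arbitrarily rare. This happens in $\Z^2$, where one can keep every $m$th row and column and attach each remaining vertex by a single edge.

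Hyperbolic groups behave differently. As explained in \cite{benjamini}, a non-elementary hyperbolic group has $\Cadd(G,S)>1$ for each $S$, by an argument that gives no control as $S$ varies. This does not by itself imply $C_*(G)>1$: the lamplighter group has $\Cadd>1$ for every generating set, and yet $C_*=1$. Benjamini's {\em uniform hyperbolic gap} problem \cite[\S10, Problem 3]{benjamini} asks whether $C_*(G)>1$ for every non-elementary hyperbolic group.

Two cases were known. First, $C_*(G)$ is at least the ordinary cost of $G$, which exceeds one when the first $\ell^2$-Betti number is positive \cite{gaboriau}. Second, the fundamental group of a closed orientable hyperbolic three-manifold with first Betti number $b\ge4$ has $C_*\ge 1+\lfloor b/2\rfloor$, although its ordinary cost is one \cite[\S5]{benjamini}. The problem is recorded there as open for three-manifolds with $b\le 3$, including rational homology spheres. Neither method applies to hyperbolic Kazhdan groups, which have finite abelianization and cost one \cite{hutchcroft-pete}.

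\subsection*{A gap for all generating sets}

We will show that the answer is yes for every non-elementary hyperbolic group, and that a weaker condition on $H$ suffices.

\begin{definition}
A random spanning subgraph $H$ of the Cayley graph of $(G,S)$, with $G$-invariant law, is an {\em asymptotic spanner} if $\Ex\, d_H(1,x)\le |x|_S+o(|x|_S)$ as $|x|_S\to\infty$.
\end{definition}

Suppose that $G$ is not virtually cyclic and acts freely on the vertices of a $\delta$-hyperbolic graph $X$ with degrees at most $D$. Theorem~\ref{main} provides $\eta=\eta(\delta,D)>0$ such that
$$\Ex\deg_H(1)\ge 2+\eta$$
for every finite generating set and every asymptotic spanner. The action need not be cocompact, so one constant serves for all finitely generated non-elementary subgroups of a given hyperbolic group, whether or not they are hyperbolic themselves. (The constant is very small, and does not improve the numerical bound above when $b\ge 4$.)

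The difficulty is that $S$ may be enormous and its elements may be very long when measured in $X$, so that a single edge might serve a great many trips. After some preliminaries in \S\ref{prelim}, we build in \S\ref{words} an exponential family of words in $S$ that cross $X$ so efficiently that any competing path must mostly stay near them, within a distance independent of $S$. In \S\ref{gates} we find a place on these words that each generator can cross in only boundedly many ways. In \S\ref{gap} we count: there are few ways through this place and many destinations beyond it, so $H$ must branch soon afterwards.

%%%%%%%%%%%%
\section{Hyperbolic graphs}\label{prelim}

Throughout, $X$ is a connected simple graph with degrees at most $D$, regarded as a geodesic space with metric $d$. We write $(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$ and assume, for a positive integer $\delta$, that
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta \qquad\hbox{for all } x,y,z,w\in X.$$
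Equivalently, $d(x,z)+d(y,w)\le\max\{d(x,y)+d(z,w),\,d(y,z)+d(x,w)\}+2\delta$. At most $\beta(R):=(D+1)^R$ vertices lie within distance $R$ of a given vertex.

The group $G$ is finitely generated and not virtually cyclic (in particular it is infinite), and it acts on $X$ by automorphisms, freely on the vertices. We write $\ell(h)=\lim \frac1n d(x,h^nx)$ for the translation length of $h\in G$. If $\ell(h)>0$, then $h$ is {\em loxodromic}, and all its nonzero powers have the same two fixed points in $\partial X$.

{\em The symbol $O(1)$ denotes a quantity bounded in terms of $\delta$ and $D$ alone. It never depends on a generating set.} We use the following standard facts without comment (see \cite[Chapter III.H]{bh}). A point $z$ lies within $(x|y)_z+O(1)$ of any geodesic $[x,y]$. Geodesic segments whose corresponding endpoints are within $\rho$ of each other fellow-travel, with a constant depending on $\rho$ and $\delta$. Geodesic lines with the same endpoints at infinity $O(1)$-fellow-travel after a change of parameter.

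\begin{lemma}[Chains]\label{chain}
Suppose that $(z_{j-1}|z_{j+1})_{z_j}\le c$ and $d(z_j,z_{j+1})>2c+3\delta$ along a sequence of points $(z_j)$. Then $(z_i|z_k)_{z_j}\le c+2\delta$ whenever $i\le j\le k$.
\end{lemma}

\begin{proof}
We claim that $(z_i|z_{j+1})_{z_j}\le c+\delta$ for $j\ge i$. This is clear for $j=i$. If it holds for $j-1$, then
$$(z_i|z_{j-1})_{z_j}=d(z_{j-1},z_j)-(z_i|z_j)_{z_{j-1}}>c+2\delta,$$
and hyperbolicity together with $(z_{j-1}|z_{j+1})_{z_j}\le c$ gives it for $j$. The same reasoning in the other direction gives $(z_{j+1}|z_k)_{z_j}>c+2\delta$ for $k>j$. Combining this with the claim, by hyperbolicity once more, proves the lemma.
\end{proof}

Applying this to an orbit $(h^jx)$, we obtain
\begin{equation}\label{length}
\ell(h)\ge d(x,hx)-2(hx|h^{-1}x)_x-4\delta \qquad\hbox{for all } h\in G,\ x\in X.
\end{equation}
(When the lemma does not apply, the right side is negative.)

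Two points $p,q$ determine {\em coordinates} $t(x)=(x|q)_p$ and $r(x)=(p|q)_x$, which measure progress along $[p,q]$ and distance from it. The function $t$ is $1$-Lipschitz, it takes values between $t(p)=0$ and $t(q)=d(p,q)$, and $d(p,x)=t(x)+r(x)$.

\begin{lemma}[Coordinates]\label{coords}
Suppose that $t(x)\le t(y)$.
\begin{itemize}
\item[(a)] We have $d(x,y)\le t(y)-t(x)+r(x)+r(y)+2\delta$.
\item[(b)] If $t(y)-t(x)>\delta$, then $d(x,y)\ge t(y)-t(x)+r(x)+r(y)-2\delta$.
\item[(c)] If $t(y)-t(x)>\delta$ and $t(x)\le t(z)\le t(y)$, then $(x|y)_z\le r(z)+3\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Hyperbolicity gives $(x|y)_p\ge t(x)-\delta$. It also gives $t(x)\ge\min\{(x|y)_p,t(y)\}-\delta$, so that $(x|y)_p\le t(x)+\delta$ in case (b). Substituting in $d(x,y)=d(p,x)+d(p,y)-2(x|y)_p$ proves (a) and (b), and these imply (c).
\end{proof}

%%%%%%%%%%%%
\section{Words that are hard to beat}\label{words}

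For a finite symmetric generating set $T$ of $G$, let $J(T)=\min_x\max_{s\in T}d(x,sx)$ be its {\em joint displacement}, where $x$ ranges over vertices. Until \S\ref{budget-section} we fix $T$ with $J(T)\ge J_0$, and we put
$$\lambda=J(T)+40\delta.$$
Here $J_0$ is an integer depending only on $\delta$ and $D$. It is chosen so large that $\lambda$ dominates the finitely many $O(1)$ terms with which we compare it; none of these depends on $J_0$.

\subsection{The fastest direction}

Breuillard and Fujiwara \cite[Theorem 1.4]{bf} proved that any finite set $T$ of isometries of a geodesic $\delta$-hyperbolic space satisfies
$$\max\Big\{\max_{s\in T}\ell(s),\ \tfrac12\max_{s,s'\in T}\ell(ss')\Big\}\ \ge\ \inf_x\max_{s\in T}d(x,sx)-K_0\delta,$$
with $K_0$ an absolute constant. Since $\ell(s^2)=2\ell(s)$, we may fix a product $g$ of two elements of $T$ with
$$\ell(g)\ge 2\lambda-c_0\ge \tfrac32\lambda,$$
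where $c_0>0$ depends only on $\delta$. Let $\alpha$ be a geodesic line joining the fixed points of $g$, and let $E\le G$ be the stabilizer of this unordered pair of points.

Call a vertex $o$ {\em central} if $d(o,so)\le\lambda$ for all $s\in T$. Given such a vertex, we abbreviate $|h|=d(o,ho)$ and $(h|h')=(ho|h'o)_o$. Since $|g|\le2\lambda$ and $|g^2|\ge2\ell(g)$, we have
\begin{equation}\label{straight}
(g|g^{-1})\le c_0 .
\end{equation}
By Lemma~\ref{chain}, the segments $[g^{-n}o,g^no]$ pass within $O(1)$ of $o$, and therefore so does $\alpha$. It follows that {\em the orbit $Eo$ lies within $O(1)$ of $\alpha$.} As $\alpha$ is at bounded distance from $\langle g\rangle o$ and the action is proper, $\langle g\rangle$ has finite index in $E$. Thus $T\setminus E$ is nonempty.

The next lemma is standard; we include the proof for the uniformity of its constant.

\begin{lemma}[Overlap lemma]\label{overlap}
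For each $\rho$, the following holds once $M$ is large enough in terms of $\rho,\delta,D$. If two points at distance at least $M\lambda$ both lie within $\rho$ of $\alpha$ and within $\rho$ of $h\alpha$, then $h\in E$.
\end{lemma}

\begin{proof}
In this proof only, $O(1)$ may depend on $\rho$. Parametrize $\alpha$ and $\alpha'=h\alpha$ by arclength so that $\alpha(0)$ is a vertex and $d(\alpha(\tau),\alpha'(\tau))=O(1)$ for $|\tau|\le M\lambda/2-O(1)$. For $n\ge0$ there are numbers $\tau_n$, with $|\tau_n|\le 2n\lambda+O(1)$, such that $d(g^n\alpha(\tau),\alpha(\tau+\tau_n))=O(1)$ for all $\tau$. One of the two elements $f=hg^{\pm1}h^{-1}$ likewise satisfies $d(f^n\alpha'(\tau),\alpha'(\tau+\tau_n))=O(1)$. Hence $g^{-n}f^n$ moves $\alpha(0)$ by $O(1)$ whenever $0\le n\le M/4-O(1)$. The action is free, so for large $M$ two of these elements coincide. Then $g^k=f^k$ for some $k\ge1$, and $h$ preserves the pair of fixed points of $g$.
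\end{proof}

\subsection{Turns}

We would like words that move at nearly the top speed $\lambda$ in exponentially many directions. This is too much to ask, since all generators outside $E$ might be far shorter than $\lambda$. Instead we leave the axis of $g$ as economically as possible.

From now on, let $o$ be a central vertex that minimizes $\max_{s\in T\setminus E}d(o,so)$ among central vertices, and let $\mu\le\lambda$ be this minimum. Give $s\in T$ the {\em weight} $w(s)=\lambda$ if $s\in E$ and $w(s)=\mu$ otherwise, so that $|s|\le w(s)$.

\begin{lemma}[Balance at the basepoint]\label{balance}
At least one of the following holds.
\begin{itemize}
\item[(a)] Some $u\in T\setminus E$ has $|u|\ge\mu-8\delta$ and $(u|u^{-1})\le9\delta$.
\item[(b)] There are $u\in T\setminus E$ and $v\in T$ with $|u|=\mu$, $|v|\ge w(v)-8\delta$, and $(v|u),(v^{-1}|u)\le9\delta$.
\end{itemize}
\end{lemma}

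\begin{proof}
Take $u\in T\setminus E$ with $|u|=\mu$. If $\mu\le9\delta$, then (a) holds. Otherwise let $o'$ be the vertex of $[o,uo]$ at distance $4\delta$ from $o$. Either $o'$ is not central or it does not improve on $o$, so there is $v\in T$ with $d(o',vo')\ge w(v)$. In particular $|v|\ge w(v)-8\delta$.

We claim that $(v|u)$ and $(v^{-1}|u)$ cannot both be at least $8\delta$. If they were, then $|v|\ge8\delta$ and $(v^{\pm1}o|o')_o\ge3\delta$, so that $d(o',vo)$ and $d(o,vo')$ would be at most $|v|-2\delta$. The four-point inequality would give
$$d(o',vo')+|v|\le\max\{2|v|-4\delta,\,8\delta\}+2\delta=2|v|-2\delta,$$
contrary to $d(o',vo')\ge w(v)\ge|v|$.

If $(v|v^{-1})\ge9\delta$, then the claim and hyperbolicity give (b). If $(v|v^{-1})<9\delta$, then \eqref{length} gives
$$w(v)\le|v|+8\delta\le\ell(v)+30\delta\le J(T)+30\delta<\lambda.$$
So $v\notin E$, and (a) holds with $v$ in place of $u$.
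\end{proof}

\begin{lemma}[Efficient turns]\label{turns}
After possibly replacing $g$ by $g^{-1}$, there are $u\in T\setminus E$, $v\in T$, and $\eps=\pm1$ such that the elements $b_1=gug^{\eps}$ and $b_2=g^{\eps}vg$ satisfy
$$|b_1|\ge4\lambda+w(u)-O(1),\qquad |b_2|\ge4\lambda+w(v)-O(1).$$
\end{lemma}

\begin{proof}
Put $c_1=c_0+10\delta$. Suppose first that $\mu\le2c_1+11\delta$, and let $u=v$ be any element of $T\setminus E$. Put $c'=c_0+\mu+\delta=O(1)$. If $(g^{-1}|ug)\le c'$, then $|gug|\ge4\lambda-O(1)$ and we take $\eps=1$. Otherwise, hyperbolicity and the bounds $(ug|ug^{-1})\le c_0+\mu$ and $(g^{-1}|g)\le c_0$ give $(g^{-1}|ug^{-1})\le c'$ and $(g|ug)\le c'$. Then $|gug^{-1}|$ and $|g^{-1}ug|$ are both at least $4\lambda-O(1)$, and we take $\eps=-1$.

Now suppose $\mu>2c_1+11\delta$, so that the elements supplied by Lemma~\ref{balance} have length greater than $2c_1+3\delta$. For any such element $s$ and any signs $i,j$, Lemma~\ref{chain} shows that
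\begin{equation}\label{three}
(g^{-i}|s)\le c_1 \ \hbox{ and }\ (s^{-1}|g^{j})\le c_1 \qquad\Longrightarrow\qquad |g^isg^j|\ge4\lambda+w(s)-O(1).
\end{equation}
Say that $h$ {\em leans toward} $g^i$ if $(h|g^i)>c_1$. By \eqref{straight}, nothing leans toward both $g$ and $g^{-1}$.

Take $u$ from Lemma~\ref{balance}. If the hypothesis of \eqref{three} holds with $s=u$ and $i=j$, then we replace $g$ by $g^i$ and take $v=u$, $\eps=1$. If it fails for both values of $i=j$, then $u$ and $u^{-1}$ lean the same way, say toward $g$. Hence $(u|u^{-1})>9\delta$, and we must be in case (b). Take $v$ from that case. Since $(u|g)>10\delta$ and $(v^{\pm1}|u)\le9\delta$, we get $(v^{\pm1}|g)\le10\delta$. Thus \eqref{three} applies to both $gug^{-1}$ and $g^{-1}vg$, and we take $\eps=-1$.
\end{proof}

\subsection{Test words}

Let $M\ge10$ be an integer. In Lemmas~\ref{branching} and \ref{aperiodic} and Proposition~\ref{budget}, we will use the overlap lemma with values $\rho=O(1)$ that do not depend on $M$. We fix $M=M(\delta,D)$ large enough for all of these uses.

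\begin{definition}
Put $a=g^{2M}$ and $P=a\,b_1\,a^{2\eps}\,b_2\,a$. The two {\em blocks} are $P$ and $aP$, and a {\em test word} is a product $W=B_1\cdots B_n$ of blocks. We regard $W$ as a sequence of {\em moves} $g,g^{-1},b_1,b_2$, and call $b_1$ and $b_2$ {\em turns}. The {\em waypoints} $o=z_0,z_1,\ldots,Wo$ are the images of $o$ under the initial products of moves.
\end{definition}

Note that $|a|\ge3M\lambda$ and $b_1\notin E$. Each move $f$ begins with a factor $g^i$ and ends with a factor $g^j$, where $i,j=\pm1$, and by Lemma~\ref{turns} both $(f|g^i)$ and $(f^{-1}|g^{-j})$ are at least $|g|-O(1)$. In a test word, each move ends with the factor that begins the next. So \eqref{straight} gives $(f^{-1}|f')\le c_0+2\delta$ for consecutive moves $f,f'$, and Lemma~\ref{chain} gives
\begin{equation}\label{waypoints}
(z_i|z_k)_{z_j}\le c_2:=c_0+4\delta\qquad(i\le j\le k).
\end{equation}
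In the coordinates determined by $o$ and $Wo$, it follows that
\begin{equation}\label{progress}
r(z_j)\le c_2,\qquad t(z_k)-t(z_j)\ge d(z_j,z_k)-2c_2\qquad(j\le k).
\end{equation}
In particular each move increases $t$ by at least $\lambda$. By \eqref{waypoints}, it also increases the distance from $o$ by at least $\lambda$.

Define the {\em shadow} of a test word $V$ by $\Sh(V)=\{y\in X:(o|y)_{Vo}\le c_2+3\delta\}$.

\begin{lemma}[Branching]\label{branching}
The $2^k$ test words with $k$ blocks have pairwise disjoint shadows.
\end{lemma}

\begin{proof}
Suppose that $V$ and $V'$ first differ at a block that is $P$ in $V$ and $aP$ in $V'$. They have a common waypoint $ho$, after which $V$ continues with $b_1a^{\eps}$ and $V'$ continues with $a$. A point $y$ in both shadows would have $(y|Vo)_o\ge|V|-O(1)$ and $(y|V'o)_o\ge|V'|-O(1)$, which would force
$$(V|V')\ge\min\{|V|,|V'|\}-O(1).$$
Let $z$ be either of the waypoints $hb_1o$ and $hb_1g^{\eps M}o$ of $V$. Then
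$$|h|+\lambda\le d(o,z)\le|h|+(2M+5)\lambda\le|ha|-\lambda,$$
and so $d(o,z)\le\min\{|V|,|V'|\}$. In the coordinates determined by $o$ and $V'o$, we get
$$t(z)\ge\min\{(z|Vo)_o,(V|V')\}-\delta\ge d(o,z)-O(1).$$
Hence $r(z)=O(1)$ and $t(ho)\le t(z)\le t(hao)$. By Lemma~\ref{coords}(c), $z$ lies within $O(1)$ of $[ho,hao]$, and thus of $h\alpha$. The two choices of $z$ also lie within $O(1)$ of $hb_1\alpha$, and they are at least $M\lambda$ apart. The overlap lemma gives $b_1\in E$, a contradiction.
\end{proof}

\begin{lemma}[No short period]\label{aperiodic}
Let $\sigma:[0,\Lambda]\to X$ be a geodesic from $o$ to $Po$, where $\Lambda=|P|$. There do not exist $h\in G$ and an integer $q\in[\lambda,2\lambda]$ such that $h\sigma(i)=\sigma(i+q)$ for all $\lambda\le i\le\Lambda-\lambda-q$.
\end{lemma}

\begin{proof}
Suppose they exist. Applying \eqref{length} at $\sigma(\lambda+q)$ shows that $h$ is loxodromic. Put $f=ab_1$. By \eqref{waypoints}, the points $\sigma(|a|)$, $\sigma(|f|)$, and $\sigma(|f|+|a|)$ are within $O(1)$ of the waypoints $ao$, $fo$, and $fa^{\eps}o$, respectively. Thus $\sigma[0,|a|]$ lies within $O(1)$ of $\alpha$, and $\sigma[|f|,|f|+|a|]$ lies within $O(1)$ of $f\alpha$.

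It follows that $\sigma[3\lambda,|a|]$, which has length at least $M\lambda$, lies within $O(1)$ of both $\alpha$ and $h\alpha$. So $h\in E$ by the overlap lemma. The segment $\sigma[|f|+3\lambda,|f|+|a|]$ shows in the same way that $f^{-1}hf\in E$. Now $h^2$ fixes the endpoints of both $\alpha$ and $f\alpha$. Since it has only two fixed points, $f\in E$, contradicting $b_1\notin E$.
\end{proof}

\subsection{Competing paths}\label{budget-section}

Let $S$ be an arbitrary finite symmetric generating set of $G$. If $J(S)\ge J_0$, we take $T=S$. Otherwise we take $T$ to be the ball of radius $\beta(J_0)$ in the word metric of $S$. This ball has more than $\beta(J_0)$ elements and the action is free, so $J_0\le J(T)\le\beta(J_0)J_0$. In either case, we form $o$, $\lambda$, and the test words from $T$, and we have $|s|\le\lambda$ for all $s\in S$.

The next statement says that a nearly shortest path to a test word wastes only a bounded amount of length in $X$ per block, on average, however large $\lambda$ may be.

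\begin{proposition}[Bounded waste]\label{budget}
There is an integer $C=C(\delta,D)$ such that every test word $W$ with $n$ blocks has $n\le|W|_S\le Cn$, and every path $1=x_0,x_1,\ldots,x_N=W$ in the Cayley graph of $(G,S)$ satisfies
$$\sum_{l=0}^{N-1}d(x_lo,x_{l+1}o)\ \le\ |W|+Cn+\lambda\,(N-|W|_S).$$
\end{proposition}

\begin{proof}
The bounds on $|W|_S$ hold because $\lambda n\le|W|\le\lambda|W|_S$ and each block has $S$-length $O(1)$. If $J(S)<J_0$, then $\lambda=O(1)$, and it is enough to bound the sum by $\lambda N$. So assume that $T=S$.

Let $p$ be the number of turns of $W$ that lie outside $E$. Spell $W$ with two letters of $S$ for each move $g^{\pm1}$ and five for each turn, using $N_0\ge|W|_S$ letters in all. There are at most $(10M+2)n$ moves, so Lemma~\ref{turns} and \eqref{waypoints} give
$$|W|\ge\lambda N_0-(\lambda-\mu)p-Cn$$
for a suitable $C$. It now suffices to show that at least $p$ of the steps $x_l^{-1}x_{l+1}$ lie outside $E$, since the sum is then at most $\lambda N-(\lambda-\mu)p$.

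Use the coordinates determined by $o$ and $Wo$. Consider a turn $b\notin E$, from the waypoint $ho$ to the waypoint $hbo$. Let $z^-$ be the waypoint $2M$ moves before $ho$, and $z^+$ the waypoint $2M$ moves after $hbo$. Successive turns are separated by at least $4M$ moves, so the open intervals $I=(t(z^-),t(z^+))$ for different turns are disjoint. Each step of the path changes $t(x_lo)$ by at most $\lambda$. Hence there is a subpath $x_i,\ldots,x_j$ along which $t(x_lo)$ stays in $I$, with
$$t(x_io)\le t(z^-)+\lambda,\qquad t(x_jo)\ge t(z^+)-\lambda.$$

Suppose that all steps of this subpath lie in $E$. Then $[x_io,x_jo]$ lies within $O(1)$ of $x_i\alpha$. By Lemma~\ref{coords}(c) and \eqref{progress}, so does every waypoint strictly between $z^-$ and $z^+$. Applying the overlap lemma to $ho$ and the waypoint $M$ moves earlier, we find $x_i^{-1}h\in E$. Applying it to $hbo$ and the waypoint $M$ moves later, we find $x_i^{-1}hb\in E$. This contradicts $b\notin E$. So each of the $p$ disjoint subpaths has a step outside $E$.
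\end{proof}

%%%%%%%%%%%%
\section{From geodesics to combinatorics on words}\label{gates}

Knowing that paths stay near a segment is not yet enough to count edges. Consider the free group $\langle x,y\rangle$, the segment spelling $x^{2N}y^{2N}$, and a generator $x^N$. This generator fits along the segment in $N+1$ positions, so one retained edge can serve $N+1$ translates of the segment. However, only one of these positions touches the corner where $x$ changes to $y$. We need a point on our test words that plays the role of this corner.

Such a point is provided by the {\em Critical Factorization Theorem} of C\'esari--Vincent and Duval (see \cite[\S8.2]{lothaire}). It says that a word of length at least two, with least period $p$, can be cut between two of its letters so that, however the word is extended to the left and right, no square $zz$ with $z$ nonempty and shorter than $p$ is centered at the cut.

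To turn geodesics into words, label each oriented edge of $X$ by its $G$-orbit, and fix a linear order on the labels. Since the action is free, different edges leaving a vertex have different labels, and two nontrivial paths have the same label exactly when one is a translate of the other. Among the geodesics from one vertex to another, call the one with lexicographically least label {\em preferred}. Subpaths and translates of preferred geodesics are preferred.

Let $\sigma:[0,\Lambda]\to X$ be the preferred geodesic from $o$ to $Po$. If the label of $\sigma[\lambda,\Lambda-\lambda]$ had a period at most $\lambda$, then it would have a period in $[\lambda,2\lambda]$, contrary to Lemma~\ref{aperiodic}. So there is an integer $\kappa\in[\lambda,\Lambda-\lambda]$ such that
\begin{equation}\label{critical}
\sigma[\kappa-q,\kappa]\ \hbox{ and }\ \sigma[\kappa,\kappa+q]\ \hbox{ have different labels for }q=1,\ldots,\lambda.
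\end{equation}

\begin{definition}
The {\em gate} $\Gate_R$ is the set of oriented edges $(h,hs)$, with $h\in G$ and $s\in S$, for which there are integers $0\le i\le\kappa\le j\le\Lambda$ with $d(ho,\sigma(i))\le R$ and $d(hso,\sigma(j))\le R$.
\end{definition}

\begin{lemma}[Gate lemma]\label{gate}
For each $s\in S$, at most $\gamma(R):=(2R+2)\beta(R)^2$ edges of the form $(h,hs)$ belong to $\Gate_R$.
\end{lemma}

\begin{proof}
For each such $h$, choose $i$ and $j$ as in the definition, and record the vertices $x=h^{-1}\sigma(i)$ and $y=h^{-1}\sigma(j)$. They lie within $R$ of $o$ and of $so$, respectively, so there are at most $\beta(R)^2$ possible records.

Suppose that $(h,i,j)$ and $(h',i',j')$ have the same record $(x,y)$. Then $\sigma[i,j]$ and $\sigma[i',j']$ are both translates of the preferred geodesic from $x$ to $y$, so they have the same label. If $i=i'$, then $h=h'$ by freeness. If $q=i'-i>0$, then $i\le\kappa-q$ and $\kappa\le j$. Thus $\sigma[\kappa-q,\kappa]$ is part of $\sigma[i,j]$, and the corresponding part of $\sigma[i',j']$ is $\sigma[\kappa,\kappa+q]$. By \eqref{critical}, $q>\lambda$.

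Finally, $j-i=d(x,y)\le\lambda+2R$, so $i\in[\kappa-\lambda-2R,\kappa]$. Each record therefore comes from at most $2+2R/\lambda$ elements $h$.
\end{proof}

\begin{remark}[Related arguments]
Three earlier ideas enter the proof, besides the two theorems quoted above.
\begin{itemize}
\item Critical factorizations are classically used to bound the number of disjoint parsings of a word by a finite set of words \cite[\S8.3]{lothaire}. The gate lemma is a coarse version of that argument.
\item The bound for three-manifolds in \cite[\S5]{benjamini} constrains short paths by using generators of maximal speed in homology. Proposition~\ref{budget} uses speed in $X$ for the same purpose.
\item The bound for a fixed Cayley graph in \cite[\S4]{benjamini} forces branching by sending many geodesics through one ball. We will send them through the gate. Although the size of the gate may grow with $S$, the expected number of its edges that are {\em retained} by an invariant subgraph $H$ is at most $\gamma(R)\,\Ex\deg_H(1)$.
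\end{itemize}
\end{remark}

%%%%%%%%%%%%
\section{The uniform gap}\label{gap}

\subsection{Pruning}

A graph of mean degree close to two can have many branch points if it also has many leaves, so we first remove the leaves. We use the mass transport principle \cite{blps}: for a $G$-invariant rule sending mass between elements of $G$, the expected mass sent by $1$ equals the expected mass received.

In a graph $H'$, call a nonbacktracking path {\em forced} if all its interior vertices have degree two. A forced path is determined by its first edge and its length. Call an oriented edge {\em $K$-close} if it begins a forced path of length at most $K$ that ends at a vertex of degree at least three.

\begin{lemma}[Pruning]\label{prune}
Let $H$ be an invariant random connected spanning subgraph of the Cayley graph, with $\Ex\deg_H(1)=2+\xi$, and let $\theta>0$. There are an integer $i_0$ and a subgraph $H'\subseteq H$, determined equivariantly by $H$, with the following properties.
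\begin{itemize}
\item[(a)] Every simple path in $H$ lies in $H'$, apart from its first and last $i_0$ steps.
\item[(b)] For each $K$, the expected number of $K$-close edges of $H'$ starting at $1$ is at most $3K(\xi+\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H^0=H$, and obtain $H^{i+1}$ from $H^i$ by deleting all vertices of degree one. These graphs are infinite and connected, and $H^i$ satisfies (a) with $i_0=i$. Give each vertex of $H^i$ a charge equal to its degree minus two, and give deleted vertices charge zero. Passing to $H^{i+1}$ moves the charge $-1$ of each leaf to its neighbor, so the expected charge at $1$ is always $\xi$.

The events that $1$ is a leaf of $H^i$ are disjoint for different $i$. Choose $H'=H^{i_0}$ so that this event has probability at most $\theta$. The positive part of the charge at $1$ then has expectation at most $\xi+\theta$. For each $K$-close edge, send unit mass from its initial vertex to the branch point that it leads to. A vertex of degree $m\ge3$ receives at most $Km\le3K(m-2)$, which proves (b).
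\end{proof}

\subsection{Counting paths through the gate}

\begin{theorem}[Uniform gap]\label{main}
For all $\delta$ and $D$ there is $\eta>0$ with the following property. Let $G$ be a finitely generated group, not virtually cyclic, acting on a connected $\delta$-hyperbolic graph with degrees at most $D$, freely on the vertices. Then for every finite symmetric generating set $S$, every asymptotic spanner $H$ of $(G,S)$ satisfies
$$\Ex\deg_H(1)\ge2+\eta.$$
In particular, $C_*(G)\ge1+\eta/2$.
\end{theorem}

\begin{proof}
An asymptotic spanner is almost surely connected, since any two vertices are almost surely joined to a third that is far from both. Write $\Ex\deg_H(1)=2+\xi$. We may assume $\xi\le1$. Fix $\theta>0$ and take $H'$ from Lemma~\ref{prune}.

Let $C$ be the constant of Proposition~\ref{budget}. Below we will specify a radius $R=24C+O(1)$. Put $\gamma=\gamma(R)$, and then choose $k$ so large that
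$$K:=24C(k+1)+1\qquad\hbox{satisfies}\qquad 3\gamma K\,2^{-k}\le\tfrac14 .$$
All of these constants depend only on $\delta$ and $D$. We will show that $\xi+\theta\ge1/(12\gamma K)$.

\smallskip
{\em A random trip.} Choose blocks $B_1,\ldots,B_n$ uniformly, independently of each other and of $H$. Put $W_m=B_1\cdots B_m$ and $W=W_n$, and use the coordinates determined by $o$ and $Wo$. Let $1=x_0,\ldots,x_N=W$ be a shortest path in $H$, with ties broken by a fixed rule. Write $t_l=t(x_lo)$, and define the {\em waste} of a step by
$$\Delta_l=d(x_lo,x_{l+1}o)-(t_{l+1}-t_l)\ge0.$$
Proposition~\ref{budget} gives $\sum_l\Delta_l\le Cn+\lambda(N-|W|_S)$ and $n\le|W|_S\le Cn$. Since $H$ is an asymptotic spanner independent of $W$, we have $\Ex(N-|W|_S)=o(n)$. Thus for all large $n$,
\begin{equation}\label{totals}
\Ex N\le2Cn,\qquad\qquad \Ex\sum_l\Delta_l\le2Cn .
\end{equation}
(How large $n$ must be depends on $S$ and on the law of $H$, but $n$ will not appear in the final bound.)

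Let $\sigma_m=W_mP^{-1}\sigma$, a geodesic joining the waypoints $W_mP^{-1}o$ and $W_mo$, and put $\tau_m=t(\sigma_m(\kappa))$. By \eqref{waypoints} and the triangle inequality, $r\le2c_2$ on $\sigma_m$. Since $t$ is $1$-Lipschitz, \eqref{progress} gives
\begin{equation}\label{along}
t(\sigma_m(i))=\tau_m+i-\kappa+O(1)\qquad(0\le i\le\Lambda).
\end{equation}
It follows that $\tau_m\ge t(W_{m-1}o)$ and $\tau_m-\tau_{m-1}\ge\Lambda-O(1)>2\lambda+\delta$. For $1\le m<n$, let $j_m$ be the first index with $t_{j_m}>\tau_m$. These indices are strictly increasing, and
\begin{equation}\label{cross}
\tau_m-\lambda<t_{j_m-1}\le\tau_m<t_{j_m}\le\tau_m+\lambda .
\end{equation}

\smallskip
{\em A typical crossing.} For $n/4\le m\le3n/4$, put
$$Z_m=\sum_{j_{m-1}\le l<j_m}\Delta_l,\qquad\qquad N_m=j_{m+k+1}-j_m .$$
Then $\sum_mZ_m\le\sum_l\Delta_l$ and $\sum_mN_m\le(k+1)N$. There are at least $n/3$ values of $m$, so by \eqref{totals} we may fix a deterministic $m$ with $\Ex[Z_m+N_m/(k+1)]\le12C$. By Markov's inequality, the event
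$$A=\{Z_m\le24C\ \hbox{ and }\ N_m\le K-1\}$$
has probability at least $1/2$.

Consider the oriented edge $e=(x_{j_m-1},x_{j_m})$. For $l\in\{j_m-1,j_m\}$ we have $t_l-t_{j_{m-1}}>\delta$, so Lemma~\ref{coords}(b) gives
$$r(x_lo)\le d(x_{j_{m-1}}o,x_lo)-(t_l-t_{j_{m-1}})+2\delta\le Z_m+2\delta .$$
On $A$, then, Lemma~\ref{coords}(a) with \eqref{along} and \eqref{cross} places $x_{j_m-1}o$ and $x_{j_m}o$ within $24C+O(1)$ of vertices $\sigma_m(i)$ and $\sigma_m(j)$, respectively, where $\kappa-\lambda\le i\le\kappa\le j\le\kappa+\lambda$. This bound, which does not involve $k$, is our radius $R$. Thus on $A$, the edge $e$ belongs to the translated gate
$$\Gate=W_mP^{-1}\Gate_R .$$
Also, $j_m-1\ge n/4-1$ and $N-j_{m+k+1}\ge n/4-k-2$. So for large $n$, the subpath from $x_{j_m-1}$ to $y:=x_{j_{m+k+1}}$ lies in $H'$. On $A$, it has length at most $K$.

\smallskip
{\em Crossings that are followed by a branch point.} The set $\Gate$ is independent of $H$. By invariance, the gate lemma, and Lemma~\ref{prune}(b), the expected number of $K$-close edges of $H'$ in $\Gate$ is at most $3\gamma K(\xi+\theta)$. Hence
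\begin{equation}\label{close}
\Prob(A\hbox{ holds and $e$ is $K$-close})\le3\gamma K(\xi+\theta).
\end{equation}

\smallskip
{\em Crossings that are not.} Let $F$ be the set of endpoints of forced paths in $H'$ that have length at most $K$ and begin with an edge of $\Gate$. This set is determined by $H$ and $B_1,\ldots,B_m$, and the gate lemma gives
$$\Ex\,\#F\le K\cdot\gamma\,\Ex\deg_H(1)\le3\gamma K.$$
If $A$ holds and $e$ is not $K$-close, then the subpath from $x_{j_m-1}$ to $y$ is forced, so $y\in F$. On the other hand,
$$t(W_mo)+\lambda\le t(W_{m+k}o)\le\tau_{m+k+1}<t(yo).$$
By Lemma~\ref{coords}(c) and \eqref{progress}, $(W_mo|yo)_{W_{m+k}o}\le c_2+3\delta$. That is, $W_m^{-1}yo$ lies in the shadow of $V=B_{m+1}\cdots B_{m+k}$.

Given $H$ and $B_1,\ldots,B_m$, the word $V$ is uniform among $2^k$ test words. Their shadows are disjoint by Lemma~\ref{branching}, so at most $\#F$ of them meet $W_m^{-1}Fo$. Therefore
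\begin{equation}\label{far}
\Prob(A\hbox{ holds and $e$ is not $K$-close})\le3\gamma K\,2^{-k}\le\tfrac14 .
\end{equation}

Adding \eqref{close} and \eqref{far} gives $\frac12\le3\gamma K(\xi+\theta)+\frac14$. Letting $\theta\to0$ proves the theorem with $\eta=1/(12\gamma K)$.
\end{proof}

Virtually cyclic groups must be excluded, since the standard Cayley graph of $\Z$ has degree two. The dependence on $D$ cannot be removed either. The groups $F_2\times\Z/m\Z$ have Cayley graphs that are $\delta$-hyperbolic with $\delta$ independent of $m$ (take the whole finite factor among the generators), and they have $C_*=1+1/m$ for $m\ge3$ \cite[\S5]{benjamini}.

\subsection{Groups and manifolds}

Every subgroup of a hyperbolic group $\Gamma$ acts freely on the vertices of a fixed Cayley graph of $\Gamma$. So Theorem~\ref{main} settles the uniform hyperbolic gap problem, in the following stronger form.

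\begin{corollary}[Hyperbolic groups and their subgroups]
For every hyperbolic group $\Gamma$ there is $\eta>0$ such that $C_*(G)\ge1+\eta/2$ for every finitely generated subgroup $G\le\Gamma$ that is not virtually cyclic.
\end{corollary}

In particular, $C_*$ is strictly larger than the ordinary cost for every closed hyperbolic three-manifold group and every infinite hyperbolic Kazhdan group. For manifolds, the gap does not deteriorate as the volume grows.

\begin{corollary}[Hyperbolic manifolds]
For each $n\ge2$ and $\iota>0$ there is $\eta>0$ with the following property. If a complete hyperbolic $n$-manifold has injectivity radius at least $\iota$ everywhere, and its fundamental group $G$ is finitely generated and not cyclic, then $C_*(G)\ge1+\eta/2$.
\end{corollary}

\begin{proof}
Lift a maximal $\iota$-separated subset of the manifold to $\mathbb{H}^n$, and join points at distance at most $3\iota$. The degrees of this graph, and the constants of its quasi-isometry with $\mathbb{H}^n$, are bounded in terms of $n$ and $\iota$. The group $G$ acts freely on its vertices. Being torsion-free and not cyclic, $G$ is not virtually cyclic.
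\end{proof}

Our argument needs the injectivity radius in order to bound the degrees in $X$, while the homological bound for $b\ge4$ does not involve it at all. We leave the following open.

\begin{question}
Is $C_*$ bounded away from one over the fundamental groups of all closed hyperbolic three-manifolds? Is it always at least two?
\end{question}

\end{document}
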